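\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\ucw}{u_{\rm cw}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\LL}{{\mathcal L}}

\begin{document}

\title{Finger moves, connected sums and twist-spun knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Casson-Whitney number $\ucw(K)$ of a smooth 2-knot $K$ is the least number of finger moves in a regular homotopy from $K$ to the unknot. We study the values that it takes on connected sums. Given positive integers with $\max p_i\leq p\leq p_1+\cdots+p_n$, we construct 2-knots with $\ucw(K_i)=p_i$ and $\ucw(K_1\cs\cdots\cs K_n)=p$, provided that at most $p+1$ of the $p_i$ equal $p$. For two summands this is no restriction. In the remaining cases we obtain $p$ or $p+1$. It follows that 2-knots of Casson-Whitney number one need not be algebraically prime, which answers a question of Joseph, Klug, Ruppik and Schwartz. We also show that a sum of two spun, or evenly twist-spun, non-trivial knots never has Casson-Whitney number one.

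\smallskip
{\it AMS classification numbers:} 57K45, 57K10, 57R42.
\end{abstract}

\maketitle

\section{Introduction}

A {\it 2-knot} is a smoothly embedded, oriented 2-sphere $K\subset S^4$. Its group $G(K):=\pi_1(S^4\setminus K)$ comes with a meridian $\mu$. A {\it finger move} pushes a small disc of $K$ along an arc and through another sheet of $K$, creating two double points of opposite signs. The inverse operation is a {\it Whitney move}. Every 2-knot can be taken to the unknot by these two moves, which thus play the role of crossing changes in dimension four.

\begin{defi}[\cite{JKRS}]
The {\it Casson-Whitney number} $\ucw(K)$ is the least number of finger moves in a generic regular homotopy from $K$ to the unknot.
\end{defi}

This invariant is subadditive under connected sum, and one would like to know which values $\ucw(K_1\cs\cdots\cs K_n)$ can take when the numbers $\ucw(K_i)$ are given. Our main result is the following:

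\begin{theo}\label{theo:main}
Let $p_1,\ldots,p_n$ and $p$ be positive integers with
$$\max\{p_1,\ldots,p_n\}\leq p\leq p_1+\cdots+p_n .$$
Suppose that at most $p+1$ of the $p_i$ are equal to $p$. Then there exist 2-knots $K_1,\ldots,K_n$ such that
$$\ucw(K_i)=p_i\quad (1\leq i\leq n),\qquad \ucw(K_1\cs\cdots\cs K_n)=p .$$
If more than $p+1$ of the $p_i$ are equal to $p$, the same holds with the last equality replaced by $p\leq \ucw(K_1\cs\cdots\cs K_n)\leq p+1$.
\end{theo}

The extra hypothesis is automatic when $p>\max p_i$, and also when $n=2$. So for two summands every value from the maximum to the sum occurs. We have not been able to remove the hypothesis in general; the first case left undecided is $p=p_1=p_2=p_3=1$.

Joseph, Klug, Ruppik and Schwartz \cite{JKRS} proved that $\ucw$ is not additive. For all $c$ and $n$ they found 2-knots with $\ucw(K_i)=c$ and
$$c\leq \ucw(K_1\cs\cdots\cs K_n)\leq 2c .$$
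Theorem \ref{theo:main} replaces $2c$ by $c+1$ for all $n$, and by the exact value $c$ for $n\leq c+1$. Earlier, Miyazaki \cite{Mi} had shown that the number of 1-handles needed to unknot a 2-knot is not additive, and Kanenobu \cite{Ka} had used twist spins with coprime twisting numbers to study the group-theoretic version of that invariant.

Scharlemann \cite{Sc} proved that classical knots of unknotting number one are prime. With this in mind, it is asked in \cite[Section 7]{JKRS} whether 2-knots with $\ucw=1$ are {\it algebraically prime}; that is, whether in each decomposition $K_1\cs K_2$ of such a knot one summand has group $\Z$. The case $n=2$, $p=p_1=p_2=1$ of our construction gives:

\begin{corol}\label{corol:prime}
There exist 2-knots $K_1,K_2$ with non-abelian groups such that $\ucw(K_1\cs K_2)=1$.
\end{corol}

Let us say that $K$ has {\it period} $N\geq 1$ if $\mu^N$ is central in $G(K)$. For example, the $j$-twist spin $\tau^jk$ of a classical knot $k$ has period $|j|$ when $j\neq 0$. Additivity fails as badly as in Corollary \ref{corol:prime} for every such knot, once a suitable partner is chosen:

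\begin{theo}\label{theo:absorb}
Let $J$ be a 2-knot that has a period, and let $c\geq \max\{1,\ucw(J)\}$. There exists a ribbon 2-knot $R$ with $\ucw(R)=\ucw(J\cs R)=c$.
\end{theo}

In the other direction, it is shown in \cite{JKRS} that $\ucw(K_1\cs K_2)\geq 2$ if neither summand has determinant one. For spun knots and even twist spins we remove the assumption on the determinants:

\begin{theo}\label{theo:even}
Let $k_1,k_2$ be non-trivial classical knots and let $j_1,j_2$ be even integers, possibly zero. Then $\ucw(\tau^{j_1}k_1\cs\tau^{j_2}k_2)\geq 2$.
\end{theo}

The paper is organized as follows. Section two collects the facts about finger moves that we use, and gives a lower bound for $\ucw$. In Section three we consider sums of knots with coprime periods. One finger move makes the group of such a sum cyclic, but this does not by itself unknot the sum smoothly. We show that summands can be passed from one finger to another, and that the sum is unknotted as soon as one finger has been relieved of all but one of its summands.

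If several of the $p_i$ equal $p$, then at the outset every finger is needed for each of the corresponding knots. Section four gets around this. There we build ribbon knots that contribute to the lower bound, but that disappear after a finger move joining them to a knot with a period. Their removal leaves enough room to apply Section three. This proves Theorems \ref{theo:main} and \ref{theo:absorb}. Section five contains examples and the proof of Theorem \ref{theo:even}.

All surfaces are smooth and oriented, and $\cong$ denotes ambient isotopy.

\section{Finger moves and affine representations}

\subsection{Guiding arcs}
Let $S\subset S^4$ be a generically immersed union of spheres, and set $G(S):=\pi_1(S^4\setminus S)$. Join the base point to each component of $S$ by a path. This selects a meridian for each component. A {\it guiding arc} is an embedded arc that meets $S$ exactly in its end points, which are not double points. If it runs from a component with meridian $x$ to a component with meridian $y$, it has a {\it class} $g\in G(S)$, well defined in $\langle x\rangle\backslash G(S)/\langle y\rangle$. Along a guiding arc we may perform a finger move, or attach a {\it tube}, that is, an oriented 1-handle.

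The following facts can be found in \cite[Section 2]{JKRS}.
\smallskip

(F1) Up to isotopy, the result of a finger move or of attaching a tube depends only on the components joined by the arc and on its class in $G(S)$. (Homotopic arcs in a 4-manifold are isotopic.)
\smallskip

(F2) A finger move adds to $G(S)$ the relation $[x,gyg^{-1}]=1$. A tube adds the relation $x=gyg^{-1}$.
\smallskip

For a 2-knot $K$ and $g_1,\ldots,g_c\in G(K)$, let $K[g_1,\ldots,g_c]$ be the immersed sphere obtained by finger moves along disjoint arcs with these classes. Let $\Sigma_c:=U[1,\ldots,1]$ be the result of $c$ finger moves on the unknot $U$. Then $G(\Sigma_c)=\Z$.
\smallskip

(F3) We have $\ucw(K)\leq c$ if and only if $K[g_1,\ldots,g_c]\cong\Sigma_c$ for some $g_1,\ldots,g_c$.
\smallskip

Connected sums of immersed spheres are formed away from the double points. We have $G(K_1\cs K_2)=G(K_1)*_{\langle\mu\rangle}G(K_2)$, and a finger move whose class lies in $G(K_i)$ can be performed inside the summand $K_i$. In particular $K[1]\cong K\cs\Sigma_1$ and $\Sigma_c\cs\Sigma_d\cong\Sigma_{c+d}$, so $\ucw$ is subadditive.

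Finger moves along disjoint arcs can be performed in any order. Applying (F1) to $S=K[g_2,\ldots,g_c]$ therefore gives:

\begin{lem}\label{lem:exchange}
If $g_1$ and $g_1'$ have the same image in $G(K[g_2,\ldots,g_c])$, then $K[g_1,g_2,\ldots,g_c]\cong K[g_1',g_2,\ldots,g_c]$. \qed
\end{lem}

We also need two results on twist spins. By Zeeman \cite{Ze}, $G(\tau^jk)$ is obtained from the group of $k$ by making $\mu^j$ central. By \cite{JKRS} (see also \cite{NS}), $\ucw(\tau^jk)$ is at most the unknotting number of $k$.

\subsection{A lower bound}
Let $\F$ be a field and $\zeta\in\F\setminus\{0,1\}$. Let $e\colon G(K)\to\Z$ be the abelianization, with $e(\mu)=1$. Consider the actions $\rho$ of $G(K)$ on $\F$ of the form
$$\rho(g)(x)=\zeta^{e(g)}x+b(g),\qquad b(\mu)=0 .$$
The functions $b$ that occur form a vector space over $\F$. Denote its dimension by $d_\zeta(K)$. The next lemma is a form of the usual bound by the number of generators of the Alexander module.

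\begin{lem}\label{lem:lower}
We have $d_\zeta(K_1\cs K_2)=d_\zeta(K_1)+d_\zeta(K_2)$ and $d_\zeta(K)\leq\ucw(K)$.
\end{lem}

\begin{proof}
The first claim follows from the amalgamated product above, since $\rho(\mu)$ is prescribed.

For the second, suppose that $K[g_1,\ldots,g_c]\cong\Sigma_c$. The map $\rho(g\mu g^{-1})$ is the dilation with ratio $\zeta$ and center $b(g)$. So if $b(g_1)=\cdots=b(g_c)=0$, then $\rho$ satisfies all the relations of (F2) and factors through $G(\Sigma_c)=\langle\mu\rangle$. Hence $b=0$. Thus $b\mapsto(b(g_1),\ldots,b(g_c))$ is an injective linear map to $\F^c$.
\end{proof}

\begin{lem}\label{lem:twist}
Let $\ell_0,\ldots,\ell_n$ be distinct primes. There exist a knot $k$ of unknotting number one, primes $q_i$, and elements $\zeta_i\in\F_{q_i}^{*}$ of order $\ell_i$, such that $d_{\zeta_i}(\tau^jk)\geq 1$ whenever $\ell_i$ divides $j$.
\end{lem}

\begin{proof}
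Choose distinct primes $q_i\equiv 1\pmod{\ell_i}$, and elements $\zeta_i\in\F_{q_i}^{*}$ of order $\ell_i$. Choose $m>0$ with $m\equiv-\zeta_i(\zeta_i-1)^{-2}\pmod{q_i}$ for all $i$. Let $k$ be the twist knot with Alexander polynomial $\Delta(t)=t+m(t-1)^2$. It has unknotting number one, and its Alexander module is $\Z[t^{\pm1}]/(\Delta)$.

Since $\Delta(\zeta_i)=0$ in $\F_{q_i}$, the group of $k$ has an action $\rho$ as above with $\zeta=\zeta_i$ and $b\neq0$. If $\ell_i$ divides $j$ then $\rho(\mu^j)$ is the identity, so $\rho$ descends to $G(\tau^jk)$.
\end{proof}

\section{Sums of knots with coprime periods}

A {\it piece} will mean a 2-knot $P$ with $\ucw(P)\leq1$, together with a period $N_P$ and an element $a_P\in G(P)$ such that $P[a_P]\cong\Sigma_1$. Multiplying by a power of $\mu$, we will always take $a_P$ in the commutator subgroup of $G(P)$.

\begin{defi}
Let $L$ be a connected sum of pieces. A {\it layering} of $L$ is a partition $\LL=(\LL_1,\ldots,\LL_p)$ of these pieces into ordered lists, called {\it layers}, such that the periods within each layer are pairwise coprime. Layers may be empty. Let $g_s\in G(L)$ be the ordered product of the $a_P$ with $P\in\LL_s$, and set
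$$L[\LL]:=L[g_1,\ldots,g_p].$$
\end{defi}

The goal of this section is the following:

\begin{pro}\label{pro:layers}
Let $\LL$ be a layering of $L$ with $p$ layers.

a) Suppose that $\LL'$ is a layering obtained from $\LL$ by moving one piece to the end of a different layer. Then $L[\LL']\cong L[\LL]$.

b) If some layer contains at most one piece, then $L[\LL]\cong\Sigma_p$.
\end{pro}

The algebra behind this is the coprimality argument of \cite{Ka} and \cite{JKRS}. The idea of reusing a finger once the group has become cyclic is also close to the non-additivity theorem of \cite{JKRS}. We give complete proofs.

\begin{lem}\label{lem:euclid}
Let $\Gamma$ be a quotient of $G(L)$ in which $\mu$ commutes with $g_s\mu g_s^{-1}$. Then $a_P=1$ in $\Gamma$ for every $P\in\LL_s$.
\end{lem}

\begin{proof}
We use induction on the length of the layer, the empty layer being trivial. Let $P$ be its last piece and write $g_s=g'a_P$. Let $N'$ be the product of the periods of the other pieces of the layer. Then $\mu^{N'}$ commutes with $g'$. Set
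$$y:=g'^{-1}\mu g',\qquad z:=a_P\mu a_P^{-1}.$$
By hypothesis $y$ and $z$ commute in $\Gamma$, so $z$ commutes with $y^{N'}=\mu^{N'}$. Since $z\in G(P)$, it also commutes with $\mu^{N_P}$. As $N'$ and $N_P$ are coprime, $z$ commutes with $\mu$ in $\Gamma$.

By (F2), the map $G(P)\to\Gamma$ now factors through $G(P[a_P])=\Z$. Hence it kills the commutator subgroup, and $a_P=1$ in $\Gamma$. Then $g_s=g'$ in $\Gamma$, and the induction hypothesis applies to the remaining pieces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:layers}]
a) Suppose that $P$ is moved from $\LL_r$ to $\LL_s$. Write $g_r=g'a_Pg''$.

First perform all the finger moves except the $s$-th. The $r$-th is among them, so by Lemma \ref{lem:euclid} we have $a_P=1$ in the resulting group. By Lemma \ref{lem:exchange} we may replace $g_s$ by $g_sa_P$ without changing the isotopy class.

Having done so, perform all the finger moves except the $r$-th. Lemma \ref{lem:euclid}, applied to the layer $\LL'_s$, shows again that $a_P=1$. So we may replace $g_r$ by $g'g''$. The result is $L[\LL']$.

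b) We use induction on the number of pieces of $L$. If there are none, then $L$ is the unknot and $L[\LL]=\Sigma_p$. Otherwise we may assume that some layer, say $\LL_1$, consists of exactly one piece $P$. Indeed, if a layer is empty we can move any piece into it by part a).

Write $L=L_0\cs P$. The elements $g_2,\ldots,g_p$ lie in $G(L_0)$, so
$$L[\LL]\cong L_0[g_2,\ldots,g_p]\cs P[a_P]\cong L_0[g_2,\ldots,g_p]\cs\Sigma_1\cong L_0[1,g_2,\ldots,g_p].$$
The last sphere comes from a layering of $L_0$ whose first layer is empty. By induction it is isotopic to $\Sigma_p$.
\end{proof}

\section{Ribbon summands and the proof of the main theorem}

\subsection{Ribbon knots that are absorbed by a period}
Let $U\sqcup O$ be the unlink of two spheres, with meridians $\mu$ and $z$. For integers $N\geq1$ and $m$, set
$$w:=(\mu^Nz\mu^{-N}z^{-1})^m .$$
Let $R(N,m)$ be the ribbon 2-knot obtained by attaching a tube from $O$ to $U$ along an arc of class $w$. By (F2),
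$$G(R(N,m))=\langle\,\mu,z\mid z=w\mu w^{-1}\,\rangle .$$

\begin{lem}\label{lem:ribbonrank}
Let $q$ be a prime and let $\zeta\in\F_q^{*}$ satisfy $\zeta^N\neq1$. There is an integer $m$ with $d_\zeta(R(N,m))\geq1$.
\end{lem}

\begin{proof}
Let $\mu$ and $z$ act on $\F_q$ as the dilations with ratio $\zeta$ and centers $0$ and $1$, respectively. Then $w$ acts as the translation by $m(\zeta^N-1)(1-\zeta)$. Choose $m$ so that this number is $1$ in $\F_q$. Then $w\mu w^{-1}$ is the dilation with center $1$, and the relation is satisfied. Since $b(z)=1-\zeta\neq0$, the lemma follows.
\end{proof}

The next proposition is the main geometric step. As in the bounds by the fusion number in \cite{Mi} and \cite{JKRS}, it works by moving the tubes of a ribbon knot. The new point is that the relation which frees a tube is supplied by a different summand.

\begin{pro}\label{pro:ribbon}
Let $J$ be a 2-knot, let $g_1,\ldots,g_c\in G(J)$, and let $r\leq c$. For $s\leq r$, suppose that $g_s$ commutes with $\mu^{N_s}$, where $N_s\geq1$, and let $m_s$ be any integer. Then there are $c$ finger moves on
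$$J\cs R(N_1,m_1)\cs\cdots\cs R(N_r,m_r)$$
whose result is isotopic to $J[g_1,\ldots,g_c]$.
\end{pro}

\begin{proof}
Consider the split link $J\sqcup O_1\sqcup\cdots\sqcup O_r$, where $O_s$ is an unknotted sphere with meridian $z_s$. Its group is $G(J)*\langle z_1\rangle*\cdots*\langle z_r\rangle$. Set $w_s:=(\mu^{N_s}z_s\mu^{-N_s}z_s^{-1})^{m_s}$. Choose the following pairwise disjoint guiding arcs:
\smallskip

i) for $s\leq r$, arcs $\beta_s$, $\beta_s'$ and $\gamma_s$ from $O_s$ to $J$, of classes $w_s$, $1$ and $g_s$, respectively;

ii) for $r<s\leq c$, an arc $\gamma_s$ from $J$ to $J$, of class $g_s$.
\smallskip

Let $S$ be the immersed link obtained by finger moves along $\gamma_1,\ldots,\gamma_c$. By (F2), for $s\leq r$ the element $z_s$ commutes in $G(S)$ with $g_s\mu g_s^{-1}$. Hence it commutes with
$$g_s\mu^{N_s}g_s^{-1}=\mu^{N_s},$$
and so $w_s=1$ in $G(S)$. Thus $\beta_s$ and $\beta'_s$ have the same class as guiding arcs for $S$. By (F1), attaching tubes to $S$ along $\beta_1,\ldots,\beta_r$ or along $\beta_1',\ldots,\beta_r'$ gives isotopic immersed spheres.

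We identify these two spheres by attaching the tubes first and performing the finger moves afterwards. The tubes along the $\beta_s$ turn the split link into $J\cs R(N_1,m_1)\cs\cdots\cs R(N_r,m_r)$. So the first sphere is obtained from this knot by $c$ finger moves.

The tubes along the $\beta'_s$ are trivial. They turn the split link into $J$ and identify each $z_s$ with $\mu$. After sliding its initial point over the tube, $\gamma_s$ becomes a guiding arc for $J$ of class $g_s$. So the second sphere is $J[g_1,\ldots,g_c]$.
\end{proof}

Taking $J=U$ and $c=r=1$ we recover the inequality $\ucw(R(N,m))\leq1$, which is a special case of the fusion number bound of \cite{JKRS}.

\begin{proof}[Proof of Theorem \ref{theo:absorb}]
Let $N$ be a period of $J$. Choose a prime $q>N+1$ and a generator $\zeta$ of $\F_q^{*}$, so that $\zeta^N\neq1$. Take $m$ as in Lemma \ref{lem:ribbonrank}, and let $R$ be the sum of $c$ copies of $R(N,m)$. By Lemma \ref{lem:lower}, both $\ucw(R)$ and $\ucw(J\cs R)$ are at least $c$. By subadditivity $\ucw(R)\leq c$.

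By (F3) there are $g_1,\ldots,g_c$ with $J[g_1,\ldots,g_c]\cong\Sigma_c$, and they all commute with $\mu^N$. Proposition \ref{pro:ribbon} now gives $\ucw(J\cs R)\leq c$.
\end{proof}

\subsection{The proof of Theorem \ref{theo:main}}

\begin{proof}
Order the indices so that $p_1\geq\cdots\geq p_n$. Choose integers $0\leq c_i\leq p_i$ with
$$c_1=p_1,\qquad c_1+\cdots+c_n=p .$$
Let $I:=\{\,i\geq2\mid p_i=p\,\}$. If $I\neq\emptyset$, then $p_1=p$ and so $c_i=0$ for all $i\geq2$. We first assume that at most $p+1$ of the $p_i$ equal $p$. Then $I=\{2,\ldots,r+1\}$ for some $r$ with $0\leq r\leq p$.

Fix distinct primes $\ell_0,\ldots,\ell_n$, and let $k$ and $\zeta_0,\ldots,\zeta_n$ be as in Lemma \ref{lem:twist}. We regard $T(j):=\tau^jk$ as a piece of period $j$.
\smallskip

{\it Step 1: The pieces and the layers.} The pieces of {\it color} $i$ are defined as follows:
\smallskip

i) for $i\notin I$, they are $c_i$ copies of $T(\ell_0\ell_i)$ and $p_i-c_i$ copies of $T(\ell_i)$;

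ii) for $i\in I$, they are $p-1$ copies of $T(\ell_i)$.
\smallskip

\noindent Note that each color $i\geq2$ has at most $p-1$ pieces. Let $L$ be the sum of the pieces of all colors.

Exactly $p$ pieces have period divisible by $\ell_0$. Put one of them in each of the layers $\LL_1,\ldots,\LL_p$, giving $\LL_1$ a piece of color $1$. Distribute the other pieces so that no layer contains two pieces of the same color, and so that $\LL_{i-1}$ contains no piece of color $i$ when $i\in I$. This is possible because no color has more than $p$ pieces, and each color in $I$ has $p-1$ pieces, none of which has been placed yet. The periods within a layer are pairwise coprime, so we have a layering $\LL$ of $L$.
\smallskip

{\it Step 2: The knots $K_i$.} Let $N_s$ be the product of the periods in $\LL_s$. For $i\in I$ the number $N_{i-1}$ is prime to $\ell_i$, so $\zeta_i^{N_{i-1}}\neq1$. By Lemma \ref{lem:ribbonrank} we can choose $R_i:=R(N_{i-1},m_i)$ with $d_{\zeta_i}(R_i)\geq1$.

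Let $K_i$ be the sum of the pieces of color $i$, together with $R_i$ if $i\in I$. Then $K_i$ is a sum of $p_i$ knots, each of which has $\ucw\leq1$ and $d_{\zeta_i}\geq1$. By subadditivity and Lemma \ref{lem:lower}, $\ucw(K_i)=p_i$.

The knot
$$K:=K_1\cs\cdots\cs K_n=L\cs R_2\cs\cdots\cs R_{r+1}$$
has $p$ summands with $d_{\zeta_0}\geq1$. Hence $\ucw(K)\geq p$.
\smallskip

{\it Step 3: The upper bound.} The element $g_s$ associated to $\LL_s$ commutes with $\mu^{N_s}$. By Proposition \ref{pro:ribbon}, there are $p$ finger moves on $K$ whose result is $L[\LL]$.

Besides its piece of color $1$, the layer $\LL_1$ contains only pieces $T(\ell_i)$ of distinct colors $i\geq2$. Consider such a piece. Color $i$ has at most $p-1$ pieces, so some layer contains no piece of that color. All periods in that layer are prime to $\ell_i$. By Proposition \ref{pro:layers} a), we may move $T(\ell_i)$ there without changing the isotopy class of $L[\LL]$.

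After repeating this for each color, the first layer consists of a single piece. By Proposition \ref{pro:layers} b), $L[\LL]\cong\Sigma_p$. Thus $\ucw(K)=p$.
\smallskip

Finally, suppose that more than $p+1$ of the $p_i$ equal $p$. Carry out Steps 1 and 2 with $I$ replaced by the empty set, so that $K=L$. As before $\ucw(K_i)=p_i$ and $\ucw(K)\geq p$. Add an empty layer to $\LL$. Proposition \ref{pro:layers} b) then gives $\ucw(K)\leq p+1$.
\end{proof}

\section{Applications and examples}

\subsection{Algebraic primeness}
We begin with an explicit example.

\begin{proof}[Proof of Corollary \ref{corol:prime}]
Let $K_1$ be the 2-twist-spun trefoil and let $K_2:=R(2,1)$. Then $K_1$ has period $2$ and $\ucw(K_1)\leq1$. So $\ucw(K_1\cs K_2)\leq1$ by Proposition \ref{pro:ribbon}.

The group $G(K_1)$ maps onto the symmetric group on three letters. For $\zeta=3\in\F_{17}$ we have $(\zeta^2-1)(1-\zeta)=-16=1$. So the proof of Lemma \ref{lem:ribbonrank} gives a non-abelian action of $G(K_2)$ on $\F_{17}$. Thus both groups are non-abelian. In particular $K_1\cs K_2$ is knotted, and its Casson-Whitney number is exactly one.
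\end{proof}

No such example can be made from two even twist spins. To prove this we use the following lemma, which goes back to Baumslag, Morgan and Shalen \cite{BMS} and to Fine, Howie and Rosenberger \cite{FHR}. We recall its short proof.

\begin{lem}\label{lem:square}
Let $A$ and $B$ be groups that admit non-trivial homomorphisms to $PSL_2(\C)$. Then no square $h^2$ normally generates $A*B$.
\end{lem}

\begin{proof}
Passing to quotients, we may assume that $A$ and $B$ are non-trivial subgroups of $PSL_2(\C)$. If $h$ is conjugate into one factor, then $(A*B)/\langle\langle h^2\rangle\rangle$ maps onto the other.

Otherwise we may assume that $h=\alpha_1\beta_1\cdots\alpha_s\beta_s$, where $s\geq1$, $\alpha_i\in A\setminus\{1\}$ and $\beta_i\in B\setminus\{1\}$. Lift these letters to $SL_2(\C)$. After conjugating $A$ and $B$, all the lifts have non-zero lower left entries. Now conjugate $B$ by $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$. The trace of the image of $h$ is a polynomial in $x$. Its coefficient of $x^{2s}$ is, up to sign, the product of the lower left entries, so it is not constant. At a root of this polynomial we obtain a homomorphism $A*B\to PSL_2(\C)$ that is non-trivial on $A$ and kills $h^2$.
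\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:even}]
Let $K:=\tau^{j_1}k_1\cs\tau^{j_2}k_2$. Since $j_1$ and $j_2$ are even, $G(K)$ maps onto
$$\Omega:=\pi_1\bigl(S^3\setminus(k_1\cs k_2)\bigr)/\langle\langle\mu^2\rangle\rangle .$$
The kernel of $\Omega\to\Z/2$ is $A*B$, where $A$ and $B$ are the fundamental groups of the double branched covers of $k_1$ and $k_2$.

Neither cover is $S^3$, by Waldhausen \cite{Wa}. If such a cover has non-zero first homology, then its group has a non-trivial finite cyclic quotient. If not, we apply Zentner's theorem \cite{Zen} that every integral homology sphere other than $S^3$ has an irreducible representation in $SL_2(\C)$. In both cases we get a non-trivial homomorphism to $PSL_2(\C)$. So Lemma \ref{lem:square} applies to $A$ and $B$.

Suppose that $\ucw(K)\leq1$. By (F2) and (F3) there is a conjugate $\nu$ of $\mu$ such that $\Omega/\langle\langle[\mu,\nu]\rangle\rangle=\Z/2$. Set $h:=\mu\nu\in A*B$. Since $\mu$ and $\nu$ are involutions in $\Omega$, we have $[\mu,\nu]=h^2$ and $\mu h\mu^{-1}=h^{-1}$. Hence $h^2$ has the same normal closure in $A*B$ as in $\Omega$, and this normal closure is all of $A*B$. This contradicts Lemma \ref{lem:square}.
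\end{proof}

\subsection{Sums with many summands}
Taking $p_1=\cdots=p_n=1$ in Theorem \ref{theo:main}, and recalling that each $K_i$ there has $d_{\zeta_i}(K_i)\geq1$, we obtain:

\begin{corol}
For all integers $2\leq p\leq n$ there is a 2-knot with $\ucw=p$ that is a sum of $n$ knots, each with non-abelian group and $\ucw=1$.
\end{corol}

\begin{remark}
The hypothesis of Theorem \ref{theo:main} is used only in Step 1, where each ribbon summand is assigned a finger of its own. In the excluded cases, Lemma \ref{lem:euclid} shows that $p$ finger moves still make the group of our examples cyclic. By Proposition \ref{pro:layers}, the resulting immersed sphere becomes standard after one more trivial finger move. We do not know whether it is already standard. In its simplest form this is the following question.
\end{remark}

\begin{question}
Let $k_1,k_2,k_3$ be knots of unknotting number one, and let $j_1,j_2,j_3$ be pairwise coprime positive integers. Is it true that
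$$\ucw(\tau^{j_1}k_1\cs\tau^{j_2}k_2\cs\tau^{j_3}k_3)\leq1\,?$$
\end{question}

\end{document}
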